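\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\vrad}{vrad}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\fat}{fat}

\begin{document}
\title{The Communication Complexity of Averaging in Any Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \emph{distributed mean estimation}, each of $k$ sites holds a vector from a convex body $K\subset\R^d$, and the sites must approximate the average to within $\eps$ in a given norm, exchanging as few bits as possible. The randomized communication complexity of this task is understood for the Euclidean ball and several other particular geometries. We determine it for every body and every norm, up to a polylogarithmic factor and an additive term that is polynomial in $d$ and independent of $k$ and $\eps$. The answer is $\max_t\, t\min\{k,v_t^2/\eps^2\}$, where $v_t^t$ is the largest ratio between the volumes of $K$ and of the unit ball under a common $t$-dimensional projection. In particular, up to these losses, averaging unit vectors costs the same in every normed space as in Euclidean space. For the maximum norm, which covers range counting and all finite families of linear queries, we give a characterization with no additive term.
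\end{abstract}

\section{Introduction}

Much of the theory of distributed computation asks how well a global quantity can be recovered from short descriptions of its local parts. The most basic such quantity is an average. In distributed learning, the parts are gradients, and their average is needed in Euclidean norm~\cite{SYKM}. In distributed databases, the parts are histograms, and every frequency, rank or range count must be approximately right~\cite{HYZ,WZ,HY}. In distributed linear algebra, the parts are covariance matrices, and the error is measured in the spectral norm~\cite{HLZZ}.

These tasks differ only in their geometry. Fix a convex body $K\subset\R^d$ and a norm $\|\cdot\|$ with unit ball $B$. There are $k$ sites, and site $s$ holds $x_s\in K$. The sites write bits on a common blackboard, and may use public and private randomness. An observer who sees the blackboard and the public randomness must output $\hat x$ such that, for every input,
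\[
\Pr\bigl[\|\hat x-\bar x\|\le\eps\bigr]\ge \tfrac23,
\qquad\text{where}\quad \bar x=\frac1k\sum_{s=1}^k x_s .
\]
Let $R_k(\eps)$ be the least worst-case number of bits written by such a protocol.

When $K$ and $B$ are the Euclidean ball, $R_k(\eps)$ is $d\min\{k,\eps^{-2}\}$ up to logarithmic factors (see~\cite{SYKM,BGMNW}). For histograms over a large domain in the maximum norm it is $\min\{\sqrt k/\eps,\eps^{-2}\}$, again up to logarithmic factors~\cite{HYZ,WZ}. The two protocols have little in common, and neither carries over to other geometries without loss. For example, if $K=B$ is an arbitrary unit ball, passing to the Euclidean case by John's theorem turns $d/\eps^2$ into $d^2/\eps^2$. Random sampling of sites gives no better general bound, since $d/\eps^2$ samples may be needed and a general unit vector takes about $d$ bits to describe. This leaves the question of which property of the pair $(K,B)$ governs the cost of averaging.

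\paragraph{Our Results and Techniques.}
We show that the cost is governed by volumes of projections. For $1\le t\le d$, the $t$-th \emph{volume number} of $(K,B)$ is
\[
v_t=\sup_Q\left(\frac{\vol_t(QK)}{\vol_t(QB)}\right)^{1/t},
\]
where $Q$ ranges over linear maps of $\R^d$ onto $\R^t$. Define
\[
\Phi=\max_{1\le t\le d}\ t\cdot\min\Bigl\{k,\frac{v_t^2}{\eps^2}\Bigr\}.
\]
Throughout, $\ell=\log(2d)$, and $c,C$ are positive absolute constants whose values may change from line to line.

\begin{theorem}\label{thm:main}
For every convex body $K\subset\R^d$, every norm, every $k\ge1$ and every $\eps>0$,
\[
c\,\Phi-d\ \le\ R_k(\eps)\ \le\
C\Bigl(\ell^{10}+\ell\log\Bigl(1+\frac{v_1}{\eps\sqrt k}\Bigr)\Bigr)\Phi+(2d)^C .
\]
The upper bound is achieved in two rounds.
\end{theorem}

Because of the additive term, the theorem determines $R_k(\eps)$ only when $\Phi$ exceeds a fixed power of $d$. That term does not grow with $k$ or $1/\eps$. So if $\eps=\tau/\sqrt k$ with $\tau$ fixed and $k$ is large, then in every geometry the optimal number of bits per site is $\max_t t\min\{1,v_t^2/\tau^2\}$, up to a factor polylogarithmic in $d$ and $1+v_1/\tau$. When $K=B$, all volume numbers equal one, and the factor $d$ lost above disappears.

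\begin{cor}
In every $d$-dimensional normed space, the communication needed to average $k$ vectors from the unit ball is $d\min\{k,\eps^{-2}\}$, up to a factor polylogarithmic in $d$ and $1/\eps$ and an additive $(2d)^C$.
\end{cor}

For the maximum norm we can remove the additive term, at the price of changing $\eps$ by a constant factor. Let
\[
\Phi^*(\eps)=\max\bigl\{t\min\{k,v_t^2/\eps^2\}\ :\ v_t\ge\eps\bigr\},
\]
where an empty maximum is zero.

\begin{theorem}\label{thm:max}
Let $K\subset\R^d$ be compact and convex, and let $B=[-1,1]^d$. Then
\[
\tfrac12\Phi^*(120\eps)\ \le\ R_k(\eps)\ \le\ C\log^5\bigl(2d(1+v_1/\eps)\bigr)\,\Phi^*(c\eps).
\]
The upper bound is achieved in one round, and also holds for weighted averages with publicly known weights.
\end{theorem}

Both lower bounds come from one argument. Conditioned on a transcript, independent inputs remain independent, and the sharp form of Young's inequality prevents their sum from concentrating on a set of small volume.

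The main work is the upper bound in Theorem~\ref{thm:main}. For each Euclidean structure in which $B$ has small Gaussian width, we construct an unbiased encoding of $K$, modulo a subspace of small dimension, with $O(\ell^2)$ bits on average. The ellipsoid given by its second moments has a small sum of semi-axes. This controls the error in that one Euclidean structure, but not in the norm we care about. We therefore mix the encodings, and choose the mixture whose combined error ellipsoid is smallest in the norm. At the optimum, duality supplies a single Euclidean structure that witnesses the error. If the error were large, the encoding built for that structure would reduce it.

Each encoding omits a different subspace, and we cannot afford to transmit all of them. We handle this by adding a log-determinant penalty to the optimization. The penalty yields one subspace of small dimension, which every site transmits accurately, and outside of which the mixture suffices.

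\paragraph{Comparison with Related Works.}
To our knowledge, earlier matching bounds concern particular geometries, such as those above and $\ell_p$ losses in statistical models~\cite{ACST}. Mean estimation in a general norm has been studied for statistical queries~\cite{FGV,LNRW}, where the resource is different. The closest work to Theorem~\ref{thm:max} is that of Huang and Yi~\cite{HY}, who bound the communication needed to compute an $\eps$-approximation of a range space, from above and below, in terms of its discrepancy. The saving that comes from letting independent errors cancel is already in~\cite{HYZ,HY}. Theorem~\ref{thm:max} allows arbitrary real-valued queries and does not involve the size of the universe; on the other hand, its protocol returns estimates rather than a subset of the data.

Several ingredients are borrowed. Optimizing an ellipsoid and extracting a nuclear norm from the dual is the method of Nikolov and Talwar~\cite{NT} for hereditary discrepancy. Dadush, Nikolov, Talwar and Tomczak-Jaegermann~\cite{DNTT} extended it to all norms using $K$-convexity, and our duality step follows theirs. Relating Gaussian width to volume numbers goes back to Milman and Pisier~\cite{MP}, and recursive orthogonal decompositions were used for estimation by Hardt and Talwar~\cite{HT}. Our encodings use randomized multilevel estimation~\cite{RG}, and the log-determinant is a familiar surrogate for rank~\cite{FHB}. Entropy power inequalities give converses for the Gaussian CEO problem~\cite{Oohama}; the version for maximal densities that we need is due to Bobkov and Chistyakov~\cite{BC}.

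\section{Preliminaries}

We write $|\cdot|$ for the Euclidean norm, $B_2$ for its unit ball, $\Pi_E$ for the orthogonal projection onto a subspace $E$, and $g$ for a standard Gaussian vector. Logarithms are natural unless a base is shown. All protocols are measurable, and all encodings are prefix-free.

\subsection{Matrix Norms}

The operator norm is $\|\cdot\|_{\op}$, the nuclear norm is $\|T\|_{S_1}=\tr (TT^\top)^{1/2}$, and $T^+$ is the pseudoinverse. On positive semidefinite matrices, $S\mapsto\tr S^{1/2}$ is monotone and subadditive. On positive definite matrices, $S\mapsto \tr S^{-1/2}$ is convex. By Jensen's inequality, for any seminorm,
\begin{equation}\label{eq:mono}
0\preceq S\preceq S'\quad\Longrightarrow\quad \E\|S^{1/2}g\|\le\E\|S'^{1/2}g\| .
\end{equation}

\subsection{Geometry}

Let $M\subset\R^n$ be an origin-symmetric convex body, with polar $M^\circ$. Its \emph{Gaussian width} is $w(M)=\E\sup_{x\in M}\langle g,x\rangle$, and its \emph{volume radius} is $\vrad(M)=(\vol M/\vol B_2)^{1/n}$. We have $M\subset 2w(M)B_2$, and \eqref{eq:mono} gives $w(TM)\le\|T\|_{\op}w(M)$. We use two more standard estimates (see~\cite{Pisier}). Integration in polar coordinates and Urysohn's inequality give
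\begin{equation}\label{eq:urysohn}
\frac{c\sqrt n}{w(M^\circ)}\le\vrad(M)\le\frac{Cw(M)}{\sqrt n}.
\end{equation}
Sudakov's inequality states that $M$ has a Euclidean $\delta$-net of size at most $\exp(Cw(M)^2/\delta^2)$.

The next theorem combines the work of Figiel and Tomczak-Jaegermann with Pisier's logarithmic bound on the $K$-convexity constant.

\begin{theorem}[{\cite{FT}; \cite[Chapters 2 and 3]{Pisier}}]\label{thm:kconvex}
\leavevmode
\begin{enumerate}
\item[(a)] Every symmetric convex body in $\R^n$ has an invertible linear image $M'$ with $w(M')\,w(M'^\circ)\le Cn\log(2n)$.
\item[(b)] There is $\kappa=C\ell$ such that, for any norm on $\R^d$ with unit ball $B$, if a matrix $Y$ satisfies $\tr(YT)\le(\E\|Tg\|^2)^{1/2}$ for all $d\times d$ matrices $T$, then $w(YB)\le\kappa$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:dual}
For every $d\times d$ matrix $T_0$ there is a matrix $Y$ with $w(YB)\le\kappa$ such that $\|YT\|_{S_1}\le\E\|Tg\|$ for all $T$, with equality at $T=T_0$.
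\end{cor}
\begin{proof}
The function $T\mapsto\E\|Tg\|$ is a norm, so there is $Y$ with $\tr(YT)\le\E\|Tg\|$ for all $T$ and equality at $T_0$. Replace $T$ by $TO$ and maximize over orthogonal $O$ to obtain the nuclear norm. The width bound is Theorem~\ref{thm:kconvex}(b).
\end{proof}

\subsection{Densities of Sums}

\begin{lemma}[cf.~\cite{BC}]\label{lm:young}
Let $u_1,\dots,u_j$ be independent and uniform on sets $S_1,\dots,S_j\subset\R^t$ of finite positive volume. Then $u_1+\dots+u_j$ has density at most $(e/j)^{t/2}\prod_a\vol(S_a)^{-1/j}$.
\end{lemma}
\begin{proof}
The case $j=1$ is immediate. For $j\ge2$ put $p=j/(j-1)$. The sharp Young inequality~\cite{Beckner} states that
$\|f_1*\dots*f_j\|_\infty\le (p^{1/p}/j^{1/j})^{jt/2}\prod_a\|f_a\|_p$.
The constant equals $(p^{j-1}/j)^{t/2}\le(e/j)^{t/2}$, and the uniform density on $S_a$ has $L_p$ norm $\vol(S_a)^{-1/j}$.
\end{proof}

\section{Ellipsoid Upper Bounds on the Error}\label{sect:ub}

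In this section we construct the encodings and show how to mix them. We assume that $K$ is symmetric and that, for some integer $t_0\ge0$,
\begin{equation}\label{eq:standing}
B_2\subset B\subset\sqrt d\,B_2,\qquad v_t\le t^{-1/2}\quad\text{for all }t>t_0 .
\end{equation}
Section~\ref{sect:protocol} reduces the general case to this one.

\subsection{Encodings for One Euclidean Structure}

The first lemma encodes a body of small Gaussian width. The second splits an arbitrary body into pieces whose widths are controlled by volumes.

\begin{lemma}\label{lm:encode}
Let $M\subset\R^n$ be a symmetric convex body and $w=w(M)$. There is a randomized encoding of points $y\in M$, of expected length at most $C\log(2n)$, whose decoded value $q(y)$ satisfies
\[
\E q(y)=y,\qquad \E|q(y)|^2\le Cw^2\log(2n),\qquad |q(y)|\le C\sqrt n\,w .
\]
\end{lemma}
\begin{proof}
Let $I=\lceil\log_2(2\sqrt n)\rceil$ and $\delta_i=2^{1-i}w$. Put $\pi_0=0$. For $1\le i\le I$, let $\pi_i$ be a point nearest to $y$ in a fixed $\delta_i$-net of $M$ of size at most $\exp(C4^i)$. Then $z_i=\pi_i-\pi_{i-1}$ has $|z_i|\le 6\cdot2^{-i}w$ and can be described with $C4^i$ bits. The remainder $y-\pi_I$ has Euclidean norm at most $w/\sqrt n$, so it is the mean of a random vector $z\in\{\pm we_1,\dots,\pm we_n\}$.

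Draw $z$, and draw independent bits $\xi_i$ with $\E\xi_i=4^{-i}$. Transmit $z$, the bits $\xi_i$, and those $z_i$ for which $\xi_i=1$. The expected length is at most $C\log(2n)$. The vector $q(y)=z+\sum_i4^i\xi_iz_i$ has mean $y$, and
\[
\E|q(y)|^2\le|y|^2+w^2+\sum_i4^i|z_i|^2\le(5+36I)w^2 .
\]
Finally, $|q(y)|\le w+6w\sum_{i\le I}2^i\le C\sqrt n\,w$.
\end{proof}

\begin{lemma}\label{lm:blocks}
Let $M\subset\R^d$ be a symmetric convex body. Suppose that $\vrad(\Pi_HM)\le\beta/\dim H$ for every subspace $H$ with $\dim H>t_0$. Then there is an orthogonal decomposition $\R^d=E_0\oplus E_1\oplus\dots\oplus E_r$ with $\dim E_0\le2t_0$, $r\le1+\log_2d$, and
\[
\sqrt{\dim E_j}\; w(\Pi_{E_j}M)\le C\ell\beta\qquad(1\le j\le r).
\]
\end{lemma}
\begin{proof}
We split blocks off a subspace $V$, initially $\R^d$. Suppose that $n=\dim V>2t_0$, and let $h=\lceil n/2\rceil>t_0$. By Theorem~\ref{thm:kconvex}(a) and the polar decomposition, $\Pi_VM=TM'$, where $T$ is positive definite on $V$ and $w(M')w(M'^\circ)\le Cn\ell$. Let $\sigma_1\ge\dots\ge\sigma_n$ be the eigenvalues of $T$, with orthonormal eigenvectors $b_1,\dots,b_n$.

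For $H=\operatorname{span}(b_1,\dots,b_h)$, the polar of $M'\cap H$ within $H$ is $\Pi_H(M'^\circ)$. Hence \eqref{eq:urysohn} gives
\[
\frac{\beta}{h}\ge\vrad(T\Pi_HM')\ge\sigma_h\vrad(M'\cap H)\ge\frac{c\,\sigma_h\sqrt h}{w(M'^\circ)} .
\]
On $E=\operatorname{span}(b_h,\dots,b_n)$ the map $T$ has norm $\sigma_h$, so
\[
\sqrt{\dim E}\;w(\Pi_EM)\le\sqrt n\,\sigma_hw(M')\le C\beta\ell\,(n/h)^{3/2}\le C\ell\beta .
\]
Take $E$ as the next block and replace $V$ by $\operatorname{span}(b_1,\dots,b_{h-1})$, which has dimension less than $n/2$. When $\dim V\le2t_0$, stop and put $E_0=V$.
\end{proof}

We only need finitely many Euclidean structures. Let $\cP$ be the set of positive definite matrices $P$ with entries in $d^{-3}\mathbb Z$ and $w(P^{1/2}B)\le\kappa+2$. Since $B\supset B_2$, each of them has $\|P\|_{\op}\le C\ell^2$, and so $\log|\cP|\le Cd^2\ell$.

\begin{lemma}\label{lm:net}
If $w(YB)\le\kappa$, then $Y^\top Y\preceq P$ for some $P\in\cP$.
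\end{lemma}
\begin{proof}
Round the entries of $Y^\top Y$ symmetrically to the nearest multiples of $d^{-3}$, and add $d^{-2}I$. The result $P$ satisfies $\frac12d^{-2}I\preceq P-Y^\top Y\preceq\frac32d^{-2}I$. Apply \eqref{eq:mono} and the triangle inequality in the dual norm. Since $w(B)\le d$, we get $w(P^{1/2}B)\le w(YB)+2w(B)/d\le\kappa+2$.
\end{proof}

\begin{lemma}\label{lm:scheme}
For each $P\in\cP$ there are an orthogonal projection $\Pi_P$ with $\dim\ker\Pi_P\le2t_0$, and a randomized encoding of points $x\in2K$ of expected length at most $C\ell^2$, whose decoded value $q_P(x)$ lies in the range of $\Pi_P$ and satisfies
\[
\E q_P(x)=\Pi_PP^{1/2}x,\qquad |q_P(x)|\le C\ell^3 .
\]
Moreover, if $x$ has any distribution on $2K$, then $\tr\bigl(\E\,q_P(x)q_P(x)^\top\bigr)^{1/2}\le C\ell^{7/2}$.
\end{lemma}
\begin{proof}
Let $M=2P^{1/2}K$. If $\dim H=h>t_0$, the definition of $v_h$, together with \eqref{eq:urysohn} and \eqref{eq:standing}, gives
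\[
\vrad(\Pi_HM)\le2v_h\vrad(\Pi_HP^{1/2}B)\le C\ell/h .
\]
Apply Lemma~\ref{lm:blocks} with $\beta=C\ell$, and let $\Pi_P$ project onto $E_0^\perp$. For each $j\ge1$, encode $\Pi_{E_j}P^{1/2}x$ by Lemma~\ref{lm:encode}, obtaining $q_j\in E_j$, and put $q_P(x)=\sum_jq_j$. The claims about the length, the mean and $|q_P(x)|$ follow by summing over the $O(\ell)$ blocks. For $S=\E\,q_P(x)q_P(x)^\top$, the triangle and Cauchy--Schwarz inequalities give
\[
\tr S^{1/2}\le\sum_j\|\Pi_{E_j}S^{1/2}\|_{S_1}\le\sum_j\sqrt{\dim E_j\cdot\E|q_j|^2}\le C\ell\cdot\ell^2\cdot\ell^{1/2}.\qedhere
\]
\end{proof}

\subsection{The Ellipsoid Selection Problem and Its Dual}

When independent unbiased estimates are combined by weighted least squares, their inverse covariances add. In the next lemma, $S_P$ plays the role of the second moment matrix of $q_P$, and $J_P$ is the corresponding inverse covariance in the original coordinates.

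\begin{lemma}\label{lm:select}
Suppose that for each $P\in\cP$ we are given $S_P\succ0$ that commutes with $\Pi_P$ and satisfies $\tr S_P^{1/2}\le A$. Put $J_P=P^{1/2}\Pi_PS_P^{-1}P^{1/2}$. Then there are weights $\lambda_P\ge0$ with $\sum_P\lambda_P\le C\ell$, and a subspace $F$ of codimension at most $C\ell t_0$, such that the quadratic form of $G=\sum_P\lambda_PJ_P$ is positive definite on $F$, and $\Gamma=(\Pi_FG\Pi_F)^+$ satisfies
\[
\E\|\Gamma^{1/2}g\|\le6A,\qquad\|\Gamma\|_{\op}\le100\,dA^2 .
\]
\end{lemma}
\begin{proof}
For $J\succ0$ let $f(J)=\E\|J^{-1/2}g\|$. Writing $f$ as an integral against a Gaussian density shows that it is smooth. Let $\theta=1/(100dA^2)$. For $\lambda\ge0$ and $H\succeq0$, write $G=\sum_P\lambda_PJ_P$, $G_0=\theta I+G$ and $J=G_0+H$. Consider the problem of minimizing
\begin{equation}\label{eq:objective}
\log\bigl(f(J)+A\bigr)+\frac14\sum_P\lambda_P+\frac1{16t_0}\log\frac{\det J}{\det G_0}.
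\end{equation}
If $t_0=0$, we fix $H=0$ and omit the last term. The sublevel sets are compact, so a minimizer exists; we fix one. By \eqref{eq:standing}, $f(\theta I)\le10dA$. Comparing with $\lambda=0$, $H=0$ therefore gives
\begin{equation}\label{eq:penalties}
\sum_P\lambda_P\le4\log(1+10d),\qquad\log\frac{\det J}{\det G_0}\le16t_0\log(1+10d).
\end{equation}

\emph{The dual matrix.} Apply Corollary~\ref{cor:dual} to $T_0=J^{-1/2}$ to obtain $Y$, and Lemma~\ref{lm:net} to obtain $P\in\cP$ with $Y^\top Y\preceq P$. Let $Z=(J^{-1/2}Y^\top YJ^{-1/2})^{1/2}$, so that $f(J)=\tr Z$. For $D\succeq0$ define
\[
\varphi_D(\tau)=\tr\bigl(Z(I+\tau D)^{-1}Z\bigr)^{1/2}
=\bigl\|Y(J+\tau J^{1/2}DJ^{1/2})^{-1/2}\bigr\|_{S_1}.
\]
This function is convex wherever $I+\tau D\succ0$. Indeed, for invertible $Z$ it equals $\tr(Z^{-1}(I+\tau D)Z^{-1})^{-1/2}$, and the general case follows by taking a limit. It is also differentiable, because $Z(I+\tau D)^{-1}Z$ is positive definite on the range of $Z$ and zero on its complement. By Corollary~\ref{cor:dual}, $\varphi_D(\tau)\le f(J+\tau J^{1/2}DJ^{1/2})$ for all $\tau$ near zero, with equality at zero. The two derivatives at zero thus agree:
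\begin{equation}\label{eq:derivative}
\frac{d}{d\tau}\Big|_{\tau=0}f(J+\tau J^{1/2}DJ^{1/2})=\varphi_D'(0)=-\tfrac12\tr(ZD).
\end{equation}

\emph{Two optimality conditions.} First increase $\lambda_P$. This corresponds to $D=J^{-1/2}J_PJ^{-1/2}$, and $D$ denotes this matrix from now on. The derivative of $\log(\det J/\det G_0)$ is $\tr(J_P(J^{-1}-G_0^{-1}))\le0$. Since \eqref{eq:objective} cannot decrease, \eqref{eq:derivative} gives
\begin{equation}\label{eq:opt1}
\tfrac12\tr(ZD)\le\tfrac14\bigl(f(J)+A\bigr).
\end{equation}
Next let $\Pi$ project onto the span of the top $\min\{d,2t_0\}$ eigenvectors of $Z$, and add $\tau J^{1/2}\Pi J^{1/2}$ to $H$. The last term of \eqref{eq:objective} has derivative at most $1/8$, so
\begin{equation}\label{eq:opt2}
\tr(Z\Pi)\le\tfrac14\bigl(f(J)+A\bigr).
\end{equation}
This holds trivially if $t_0=0$.

\emph{Bounding $f(J)$.} Let $U=J^{-1/2}P^{1/2}$ and $D'=US_P^{-1}U^\top$. Then $D'-D$ is positive semidefinite of rank at most $2t_0$. Hence
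\[
\Delta=(I+D)^{-1}-(I+D')^{-1}
\]
has rank at most $2t_0$ and satisfies $0\preceq\Delta\preceq I$, and $(I+D)^{-1}\preceq D'^{-1}+\Delta$. Since $Z^2\preceq UU^\top$, we have $\|Z(U^\top)^{-1}\|_{\op}\le1$. Therefore
\[
\varphi_D(1)\le\|Z(U^\top)^{-1}S_P^{1/2}\|_{S_1}+\|Z\Delta^{1/2}\|_{S_1}\le A+\tr(Z\Pi).
\]
By convexity, $\varphi_D(1)\ge f(J)-\frac12\tr(ZD)$. With \eqref{eq:opt1} and \eqref{eq:opt2}, this gives $f(J)\le A+\frac12(f(J)+A)$, that is, $f(J)\le3A$.

\emph{The subspace.} By \eqref{eq:standing}, $f(J)\ge\sqrt{2/(\pi d)}\,\|J^{-1/2}\|_{\op}$, so $J\succeq4\theta I$. The eigenvalues of $G_0^{-1/2}JG_0^{-1/2}$ are all at least $1$, and by \eqref{eq:penalties} at most $C\ell t_0$ of them exceed $2$. Thus there is a subspace $F$ of codimension at most $C\ell t_0$ on which
\[
x^\top Jx\le2x^\top G_0x\le2x^\top Gx+\tfrac12x^\top Jx .
\]
So $\Pi_FJ\Pi_F\preceq4\Pi_FG\Pi_F$, and $\Gamma\preceq4(\Pi_FJ\Pi_F)^+\preceq4J^{-1}$. The last step holds because $J^{1/2}(\Pi_FJ\Pi_F)^+J^{1/2}$ is an orthogonal projection. Both bounds on $\Gamma$ now follow, the first by \eqref{eq:mono}.
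\end{proof}

\section{Lower Bounds on Communication}\label{sect:lb}

We now show that a large volume number forces a long transcript, however many rounds are used. Here $K$ is any compact convex set and the norm is arbitrary.

\begin{lemma}\label{lm:lb}
If $1\le j\le k$ is an integer and $v_t\ge120\,\eps\sqrt j$, then $R_k(\eps)\ge jt$.
\end{lemma}
\begin{proof}
Choose $Q$ with $v=(\vol(QK)/\vol(QB))^{1/t}\ge110\,\eps\sqrt j$. Give $j$ players independent uniform points $u_1,\dots,u_j\in QK$. Player $a$ takes the preimage of $u_a$ in $K$ of least Euclidean norm, and simulates $\lfloor k/j\rfloor\ge k/(2j)$ sites that hold it. The remaining sites hold a fixed point. A protocol of cost $R$ then yields an estimate $\hat u$ such that
\[
u_1+\dots+u_j\in\hat u+2\eps j\,QB
\]
with probability at least $2/3$. Fix the coins of the protocol so that this remains true.

There are at most $2^R$ transcripts. Each determines $\hat u$, and the inputs that produce it form a product set $S_1\times\dots\times S_j$. Transcripts of probability less than $2^{-R}/6$ have total probability at most $1/6$. Hence some transcript has probability at least $2^{-R}/6$ and conditional success probability at least $1/2$. For this transcript $\prod_a\vol(S_a)\ge\vol(QK)^j\,2^{-R}/6$, and Lemma~\ref{lm:young} gives
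\[
\frac12\le(2\eps j)^t\vol(QB)\Bigl(\frac ej\Bigr)^{t/2}\frac{(6\cdot2^R)^{1/j}}{\vol(QK)}
=\Bigl(\frac{2\eps\sqrt{ej}}{v}\Bigr)^t(6\cdot2^R)^{1/j}\le32^{-t}(6\cdot2^R)^{1/j}.
\]
Thus $R\ge j(5t-1)-\log_26\ge jt$.
\end{proof}

\begin{theorem}\label{thm:lb}
We have $R_k(\eps)\ge\frac12\Phi^*(120\eps)$ and $R_k(\eps)\ge\Phi/(2\cdot120^2)-d$.
\end{theorem}
\begin{proof}
For the first bound, apply Lemma~\ref{lm:lb} to each $t$ with $v_t\ge120\eps$, taking $j=\min\{k,\lfloor v_t^2/(120\eps)^2\rfloor\}$. For the second, let $t$ attain the maximum in $\Phi$. If $v_t\ge120\eps$, then $\Phi\le120^2\,\Phi^*(120\eps)$. Otherwise $\Phi\le120^2d$.
\end{proof}

\section{The Protocol}\label{sect:protocol}

We can now assemble the protocol. Its first round estimates the second moments of all the encodings, and its second round runs the mixture chosen by Lemma~\ref{lm:select}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
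The lower bound is in Theorem~\ref{thm:lb}. For the upper bound, translate $K$ to contain the origin and replace it by $K-K$. The Rogers--Shephard inequality~\cite{RS} gives $\vol(M-M)\le4^t\vol(M)$ for convex $M\subset\R^t$, so each $v_t$ grows by a factor of at most $4$. By John's theorem, choose coordinates in which $B_2\subset B\subset\sqrt dB_2$. Scale $K$ and $\eps$ together so that $\eps^2\Phi=1$, and put $t_0=\lfloor\Phi/k\rfloor$. If $t>t_0$, then $tk>\Phi$, so the definition of $\Phi$ forces $tv_t^2\le\eps^2\Phi=1$. Thus \eqref{eq:standing} holds.

Let $\mathcal N\subset K$ be a $\frac12$-net of $K$ in the norm defined by $K$, of size at most $5^d$. Then $K\subset\conv(2\mathcal N)$. To \emph{draw a sample}, choose a uniformly random site using public coins, and let it replace its input by a random point of $2\mathcal N$ with the same mean. Successive samples are independent, lie in $2K$, and have a common law $\mu$ with mean $\bar x$. A site may be chosen many times.

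\emph{Round one.} Draw $n_0$ samples and write each in full, with $O(d)$ bits. For $P\in\cP$, let $S_P$ be $d^{-2}I$ plus the average, over these samples $x$, of $\E[q_P(x)q_P(x)^\top\mid x]$. This matrix commutes with $\Pi_P$. By Lemma~\ref{lm:scheme}, applied to the empirical distribution, $\tr S_P^{1/2}\le A$ with $A=C\ell^{7/2}$.

The averaged matrices have entries bounded by $C\ell^6$, and $\log|\cP|\le Cd^2\ell$. By Hoeffding's inequality, for $n_0=(2d)^C$ all entries of all the averages are within $d^{-3}$ of their expectations with probability at least $9/10$. In that event
\begin{equation}\label{eq:dominate}
\E_{x\sim\mu}\,q_P(x)q_P(x)^\top\preceq\Pi_PS_P\qquad\text{for all }P\in\cP .
\end{equation}
We condition on an outcome of round one for which this holds. From the blackboard, everyone computes the same $\lambda$, $G$, $F$ and $\Gamma$ as in Lemma~\ref{lm:select}. Note that $\|G\|_{\op}$ and $\|\Gamma\|_{\op}$ are at most $(2d)^C$. Put $\Lambda=\sum_P\lambda_P\le C\ell$ and $u=\Pi_{F^\perp}\bar x$. Since $\Gamma G$ is the identity on $F$,
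\begin{equation}\label{eq:identity}
\bar x=(I-\Gamma G)u+\Gamma G\bar x .
\end{equation}
Round two estimates the two terms simultaneously.

\emph{Round two: the first term.} Each site expands $\Pi_{F^\perp}x_s$ in a common orthonormal basis of $F^\perp$. It rounds each coordinate, independently and without bias, to a neighboring multiple of $\eta=\eps\sqrt k/(2d)^{C}$, and writes the result. The average $\tilde u$ of these vectors has $\E|\tilde u-u|\le\eta\sqrt{d/k}$. If the constant in $\eta$ is large enough, then $\E\|(I-\Gamma G)(\tilde u-u)\|\le\eps/40$. Since $|x_s|\le\sqrt d\,v_1$ and $k\dim F^\perp\le C\ell\Phi$, this step costs at most
\[
C\ell\,\Phi\Bigl(\ell+\log\Bigl(1+\frac{v_1}{\eps\sqrt k}\Bigr)\Bigr)\text{ bits.}
\]

\emph{Round two: the second term.} If $\Lambda=0$, this term is zero. Otherwise repeat the following $n$ times independently. Choose $P$ with probability $\lambda_P/\Lambda$ using public coins, draw a sample $x$, and write the encoding of $q_P(x)$. The observer computes
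\[
\zeta=\Lambda\,\Gamma^{1/2}P^{1/2}S_P^{-1}q_P(x).
\]
By Lemma~\ref{lm:scheme} and \eqref{eq:dominate},
\[
\E\zeta=\Gamma^{1/2}G\bar x,\qquad
\E\zeta\zeta^\top\preceq\Lambda\,\Gamma^{1/2}G\Gamma^{1/2}\preceq\Lambda I,\qquad
|\zeta|\le\rho:=(2d)^C .
\]
Let $\bar\zeta$ be the average of the $n$ vectors $\zeta_i$, and let $W=\frac1n\sum_i\zeta_i\zeta_i^\top$. Computing the variance of $W$ in the Frobenius norm gives $\E\|W\|_{\op}\le\Lambda+\rho^2/\sqrt n$, which is at most $\Lambda+1$ if $n\ge\rho^4$. Symmetrize with independent standard Gaussian variables $g_i$, and apply \eqref{eq:mono} conditionally on the $\zeta_i$. This gives
\begin{align*}
\E\bigl\|\Gamma^{1/2}\bar\zeta-\Gamma G\bar x\bigr\|
&\le\frac{\sqrt{2\pi}}{n}\,\E\Bigl\|\Gamma^{1/2}\sum_ig_i\zeta_i\Bigr\|\\
&\le\sqrt{\frac{2\pi}{n}}\;\E\|W\|_{\op}^{1/2}\;\E\|\Gamma^{1/2}g\|
\le6A\sqrt{\frac{2\pi(\Lambda+1)}{n}} .
\end{align*}
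Since $\eps^{-2}=\Phi$, this is at most $\eps/40$ for $n=\lceil C\ell^8\Phi+\rho^4\rceil$. The expected cost is at most $C\ell^2n$, and we abort if the cost exceeds ten times this bound.

The observer outputs $\hat x=(I-\Gamma G)\tilde u+\Gamma^{1/2}\bar\zeta$. By \eqref{eq:identity}, without the abort we would have $\E\|\hat x-\bar x\|\le\eps/20$. The failure of \eqref{eq:dominate}, an error above $\eps$, and an abort each have probability at most $1/10$. Adding the three costs proves the theorem.
\end{proof}

\section{A Consequence for Range Counting}

Let $\mathbf A$ be a $d\times N$ matrix whose rows are linear queries on a universe of size $N$, for example the incidence matrix of a range space. A data set with empirical distribution $p$ has answers $\mathbf Ap$. The answers for a union of $k$ data sets are a weighted average of $k$ points from the convex hull $K$ of the columns, and the weights are known once the sites announce the sizes of their data sets. Conversely, large data sets approximate every point of $K$ arbitrarily well. So Theorem~\ref{thm:max} describes the cost of answering all the queries to within $\eps$.

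The connection with discrepancy is visible in the volume numbers. If $t$ differences of columns from a fixed column, restricted to $t$ rows, have determinant $\pm D^t$ with $D\ge0$, then a coordinate projection of $K$ contains a simplex of volume $D^t/t!$. Hence $v_t\ge D/(2t)$. Determinants of this kind are the classical lower bound on hereditary discrepancy~\cite{LSV}.

To prove Theorem~\ref{thm:max} we use a covering estimate. Say that $K$ \emph{$\gamma$-shatters} a set $T$ of coordinates if there is $h\in\R^T$ such that, for every $\sigma\in\{\pm1\}^T$, some $x\in K$ has $\sigma_i(x_i-h_i)\ge\gamma$ for all $i\in T$. Let $\fat(\gamma)$ be the largest size of such a set.

\begin{theorem}[\cite{ABCH}]\label{thm:abch}
If $K\subset\R^d$ has diameter $D\ge\delta$ in the maximum norm, then it has a $\delta$-net in that norm of size at most $\exp\bigl(C\fat(c\delta)\log^2(2dD/\delta)\bigr)$.
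\end{theorem}

If a compact convex $K$ $\gamma$-shatters $T$, then its projection to $\R^T$ contains $h+[-\gamma,\gamma]^T$, as one sees by comparing support functions. Therefore
\begin{equation}\label{eq:fat}
t=\fat(\gamma)\ge1\quad\Longrightarrow\quad v_t\ge\gamma .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
The lower bound is in Theorem~\ref{thm:lb}. We estimate $\sum_s\omega_sx_s$ for known weights $\omega_s>0$ that sum to one. The diameter of $K$ is $D=2v_1$. If $D\le\eps$, no communication is needed. Otherwise let $\delta_i=2^{-i}D$, choose $I$ with $\eps/4<\delta_I\le\eps/2$, and put $L=\log(2d(1+v_1/\eps))$, so that $I\le CL$.

Let $\pi_0(x)=\pi_0$ be a fixed point of $K$. For $1\le i\le I$, let $\pi_i(x)$ be a point nearest to $x$ in a smallest $\delta_i$-net. The increment $z_i(x)=\pi_i(x)-\pi_{i-1}(x)$ has norm at most $3\delta_i$. By Theorem~\ref{thm:abch} it can be described with $CL^2t_i$ bits, where $t_i=\fat(c\delta_i)$.

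Put $a=88I\log(20d)$ and $p_{s,i}=\min\{1,a\omega_s\delta_i^2/\eps^2\}$. Draw independent public bits $\xi_{s,i}$ with means $p_{s,i}$. Site $s$ writes $z_i(x_s)$ if $\xi_{s,i}=1$, and the observer outputs
\[
\hat x=\pi_0+\sum_{s,i}\omega_s\frac{\xi_{s,i}}{p_{s,i}}\,z_i(x_s).
\]
Its mean $\sum_s\omega_s\pi_I(x_s)$ is within $\eps/2$ of the target. Only the summands with $p_{s,i}<1$ are random. In each coordinate, after centering, they are bounded by $3\eps^2/(a\delta_i)\le12\eps/a$, and their variances sum to at most $9I\eps^2/a$. By Bernstein's inequality, the probability that some coordinate deviates by more than $\eps/2$ is at most $2d\,e^{-a/(88I)}=1/10$.

The expected cost is at most
\[
CL^2\sum_{i=1}^It_i\min\{k,a\delta_i^2/\eps^2\}.
\]
Whenever $t_i\ge1$, \eqref{eq:fat} gives $v_{t_i}\ge c\delta_i\ge c\eps/4$. So each summand is at most $a\,\Phi^*(c\eps/4)$, and the expected cost is at most $CL^5\,\Phi^*(c\eps/4)$. Aborting at ten times this bound completes the proof.
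\end{proof}

\section{Conclusion}

We showed that the volume numbers of $(K,B)$ determine the randomized communication complexity of averaging, up to a polylogarithmic factor and an additive polynomial in the dimension. The lower bound holds for any number of rounds, so up to these losses there is no benefit in using more than two.

Several questions remain. The most important is how far the additive term in Theorem~\ref{thm:main} can be reduced. It pays for learning the second moments of the encodings and for comparing a sum of samples with a Gaussian vector, and we removed it only for the maximum norm. We also do not know whether one round suffices in every norm. Finally, our protocols use nets of exponential size, and it would be interesting to achieve the same communication with local computation that is polynomial given oracles for $K$ and $B$.

\end{document}
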